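\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}

\title{Decompositions into Chains Preserve Polynomial $\chi$-Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomial $\chi$-boundedness is preserved by substitutions, by $1$-joins and, as shown by Bonamy and Pilipczuk, by decompositions along cuts of bounded rank. In all these results, the vertices on one side of a cut have boundedly many distinct neighborhoods on the other side.

We show that equal neighborhoods can be replaced by nested neighborhoods. Our main result is that decomposing along cuts with no induced matching of size two, which can have arbitrarily large rank, turns a bound $\chi\le\omega^c$ into $\chi\le\omega^{4c+13}$. We extend this to decompositions in which each cut consists of $k$ nested families that only merge towards the root. As a byproduct, we get a short self-contained proof of the Bonamy--Pilipczuk theorem. The corresponding question for all cuts with bounded induced matchings is not settled here.
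\end{abstract}

\section{Introduction}

A hereditary class of graphs is \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is bounded by a function of their clique number $\omega$~\cite{Gya87}. It is \emph{polynomially $\chi$-bounded} if this function can be chosen to be a polynomial. Bria\'nski, Davies and Walczak~\cite{BDW24} proved that the two notions differ, so it matters which constructions preserve the stronger one. Chudnovsky, Penev, Scott and Trotignon~\cite{CPST13} showed that substitution does, and Kim, Kwon, Oum and Sivaraman~\cite{KKOS20} did the same for $1$-joins. Both operations decompose a graph along cuts of rank one. Dvo\v{r}\'ak and Kr\'al'~\cite{DK12} proved that cuts of bounded rank preserve $\chi$-boundedness, and Bonamy and Pilipczuk~\cite{BP20} obtained the polynomial version. In this paper we go beyond bounded rank.

We use the framework of~\cite{BP20}. A \emph{decomposition} of a graph $G$ is a rooted tree $T$ whose leaves are the vertices of $G$. For a node $x$, we write $V_x$ for the set of leaves below $x$. The \emph{cut} at $x$ is the bipartite graph formed by the edges between $V_x$ and $V(G)\setminus V_x$. The \emph{layer} $G\langle x\rangle$ is the graph on $V_x$ formed by the edges whose endpoints have lowest common ancestor $x$. For an integer $c\ge1$, a graph is \emph{$c$-bounded} if each of its induced subgraphs $H$ satisfies $\chi(H)\le\omega(H)^c$.

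\begin{theorem}[\cite{BP20}]\label{thm:BP}
For all $c$ and $r$ there is $C$ such that the following holds. If $G$ has a decomposition whose layers are $c$-bounded and whose cuts have rank at most $r$ over $\mathbb F_2$, then $G$ is $C$-bounded.
\end{theorem}

A more permissive measure of a cut is its \emph{mim-value}, the maximum size of an induced matching in this bipartite graph. It is at most the rank. Binary decompositions whose cuts have small mim-value define the mim-width of Vatshelle~\cite{Vat12}. This leads to the following question.

\begin{tcolorbox}[colback=white,colframe=black]
\textbf{Question.} Does Theorem~\ref{thm:BP} remain true for cuts of mim-value at most $r$?
\end{tcolorbox}

To our knowledge, this was open for every $r\ge1$. Let us describe the case $r=1$. A set $X\subseteq V_x$ is a \emph{chain at $x$} if the sets $N(u)\setminus V_x$, for $u\in X$, are totally ordered by inclusion. The cut at $x$ has mim-value at most one exactly when $V_x$ is a chain at $x$. If this holds at every node, we call $T$ a \emph{chain decomposition}.

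Graphs with a \emph{binary} chain decomposition are perfect~\cite{Vat12}, just as cographs are. As with substitutions, the difficulty comes from nodes with many children. There is also a new obstacle. A cut can be a half-graph, so the vertices of $V_x$ may have pairwise distinct neighborhoods outside $V_x$. They can then be treated neither as one vertex nor as boundedly many. Our main result answers the question for $r=1$.

\begin{theorem}\label{thm:main}
If $G$ has a chain decomposition whose layers are $c$-bounded, then $G$ is $(4c+13)$-bounded.
\end{theorem}

Here is the idea of the proof. We order the vertices so that every vertex outside $V_x$ sees an initial segment of $V_x$, and we ask for a coloring of $V_x$ which is economical on \emph{all} initial segments at once. Colors are arranged in levels, and a vertex may use level $\ell$ only if the segment ending at this vertex contains a clique of size $\ell$. This stronger requirement can be passed from the children of a node to the node itself with no loss, so the depth of the tree plays no role. The step from children to parent is a problem about a weighted graph in which every vertex has its own budget.

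We then allow several chains per cut. A decomposition has \emph{chain-width} at most $k$ if every node $x$ has a partition $\mathcal P_x$ of $V_x$ such that:
\begin{itemize}
\item $\mathcal P_x$ has at most $k$ parts, each of which is a chain at $x$, and
\item if $y$ is a child of $x$, every part of $\mathcal P_y$ is contained in a part of $\mathcal P_x$.
\end{itemize}
Chain decompositions are the decompositions of chain-width one. An induced matching meets a chain at most once, so chain-width $k$ implies that all cuts have mim-value at most $k$.

\begin{theorem}\label{thm:width}
If $G$ has a decomposition of chain-width at most $k$ whose layers are $c$-bounded, then $G$ is $8^k(c+k+4)$-bounded.
\end{theorem}

Some ingredients of the proofs are borrowed. Separating heavy from light vertices and grouping the latter by powers of two comes from the treatment of substitutions in~\cite{CPST13}. The deduction of Theorem~\ref{thm:width} from Theorem~\ref{thm:main} follows the plan of~\cite{BP20}, with a direct induction on $k$ in place of Colcombet's factorization theorem~\cite{Col07}. Its last step splits the edges according to the parity of their depth, as in~\cite{BP20} and in the delayed decompositions of Bourneuf and Thomass\'e~\cite{BT25}.

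\subsection*{Two consequences}

Suppose that all cuts of a decomposition have rank at most $r$. Partition each $V_x$ according to the neighborhoods outside $V_x$. There are at most $2^r$ parts, each part is a chain, and parts only merge towards the root. Hence Theorem~\ref{thm:width} implies Theorem~\ref{thm:BP}, and with it the results on substitutions and $1$-joins. We do not claim better exponents in these known cases.

The next statement shows the extra freedom given by chains.

\begin{corollary}\label{cor:metric}
Let $T$ be a binary decomposition of a graph $G_0$ whose cuts have rank at most $r$. Give nonnegative lengths to the edges of $T$ and a real number $\rho(v)$ to each vertex $v$. Let $G$ consist of the edges $uv$ of $G_0$ with $\operatorname{dist}_T(u,v)\le\rho(u)+\rho(v)$. Then $G$ is $C$-bounded, where $C$ depends only on $r$.
\end{corollary}

\begin{proof}
Partition each $V_x$ according to the neighborhoods in $G_0$ outside $V_x$. For $u\in V_x$ and $v\notin V_x$, the distance condition reads
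\[
\operatorname{dist}_T(u,x)-\rho(u)\le\rho(v)-\operatorname{dist}_T(x,v).
\]
So each part is a chain at $x$ in $G$, ordered by the left-hand side. The layers are bipartite, hence $1$-bounded, and Theorem~\ref{thm:width} applies with $k=2^r$.
\end{proof}

Taking $G_0$ complete and $T$ a caterpillar already gives all interval graphs. These have unbounded twin-width~\cite{BGKTW22}, so the graphs of Corollary~\ref{cor:metric} are not covered by the polynomial bounds for bounded rank-width~\cite{BP20} or bounded twin-width~\cite{BT25}.

\subsection*{Perspectives}

We do not answer the question above for $r\ge2$. In particular, we do not know whether graphs of bounded mim-width are polynomially $\chi$-bounded. An intermediate goal is to drop the second condition in the definition of chain-width. By Dilworth's theorem, this amounts to assuming only that no $V_x$ contains $k+1$ vertices with pairwise incomparable neighborhoods outside $V_x$. We have not optimized the exponents in our theorems.

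\subsection*{Organization of the paper}

In Section~\ref{sec:chain}, we reduce the coloring of chain decompositions to an allocation problem on weighted graphs. In Section~\ref{sec:alloc}, we solve this problem with polynomially many colors and prove Theorem~\ref{thm:main}. Section~\ref{sec:width} contains the proof of Theorem~\ref{thm:width}. Two numerical estimates are checked in Appendix~\ref{app}.

\section{Chain decompositions}\label{sec:chain}

In Section~\ref{sub:order}, we encode all the chains of a chain decomposition by one linear order. In Section~\ref{sub:reduction}, we define allocations and use them to color the graph from the leaves to the root.

\subsection{A common order}\label{sub:order}

Internal nodes are allowed to have a single child. A decomposition of $G$ restricts to any nonempty induced subgraph: delete the other leaves, and then the nodes left with no leaf below them. Layers are replaced by induced subgraphs, and the chain-width does not increase. Therefore, in Theorems~\ref{thm:main} and~\ref{thm:width} it suffices to bound $\chi(G)$ itself.

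\begin{lemma}\label{lem:order}
If $T$ is a chain decomposition of $G$, there is a linear order $<$ on $V(G)$ such that $N(v)\setminus V_x\subseteq N(u)\setminus V_x$ for every node $x$ and all $u<v$ in $V_x$.
\end{lemma}

\begin{proof}
We order the sets $V_x$ from the leaves to the root. At an internal node $x$, concatenate the orders of its children. Then sort the resulting list by decreasing value of $|N(u)\setminus V_x|$, keeping ties in their current order. Since $V_x$ is a chain at $x$, the required inclusions hold at $x$.

If $u$ precedes $v$ in the order of a child $y$, then $N(v)\setminus V_y\subseteq N(u)\setminus V_y$, and so $N(v)\setminus V_x\subseteq N(u)\setminus V_x$. Thus the sorting does not change the order inside $V_y$, and the inclusions at the descendants of $x$ are preserved.
\end{proof}

We fix such an order for the rest of the section. It will only be used through the next observation.

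\begin{lemma}\label{lem:staircase}
Let $y,y'$ be distinct children of a node, let $u\le v$ be in $V_y$, and let $u'\le v'$ be in $V_{y'}$. If $vv'$ is an edge, then so is $uu'$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:order} at $y$ gives the edge $uv'$. The same lemma at $y'$ then gives $uu'$.
\end{proof}

For $v\in V_x$, the \emph{height} of $v$ at $x$ is
\[
h_x(v)=\omega\big(G[\{u\in V_x: u\le v\}]\big).
\]
Along the order on $V_x$, the height starts at $1$ and increases by $0$ or $1$ at each step. It therefore takes every value from $1$ to $\omega(G[V_x])$.

\subsection{From allocations to colorings}\label{sub:reduction}

A \emph{palette} is a set of colors partitioned into finite nonempty \emph{levels} $1,2,\dots$. We write $g(t)$ for the number of colors of level at most $t$.

A \emph{budgeted graph} is a graph $H$ in which each vertex $p$ has a \emph{weight} $w(p)$ and a \emph{budget} $b(p)$, both positive integers, such that
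\begin{equation}\label{eq:budget}
\sum_{p\in Q}w(p)\le\max_{p\in Q}b(p)\qquad\text{for every nonempty clique $Q$ of $H$.}
\end{equation}
In particular, $w(p)\le b(p)$. An \emph{allocation} gives each vertex $p$ a set $A(p)$ of colors so that:
\begin{itemize}
\item $|A(p)|\ge g(w(p))$,
\item every color of $A(p)$ has level at most $b(p)$, and
\item $A(p)\cap A(q)=\emptyset$ for every edge $pq$.
\end{itemize}

\begin{lemma}\label{lem:reduction}
Let $T$ be a chain decomposition of $G$. Fix a palette, and suppose that every budgeted graph whose underlying graph is an induced subgraph of a layer has an allocation. Then $\chi(G)\le g(\omega(G))$.
\end{lemma}

\begin{proof}
We prove that for every node $x$, the graph $G[V_x]$ has a proper coloring $\varphi_x$ in which each vertex $v$ has a color of level at most $h_x(v)$. At the root, this gives the lemma. At a leaf, use any color of level $1$.

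Let $x$ be an internal node whose children have been colored. For a child $y$ and $1\le t\le\omega(G[V_y])$, let $p(y,t)$ be the first vertex of $V_y$ whose height at $y$ is $t$. Let $H$ be the subgraph of $G\langle x\rangle$ induced by all these vertices. For $p=p(y,t)$, set $w(p)=t$ and $b(p)=h_x(p)$.

\begin{claim*}
$H$ is a budgeted graph.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $Q$ be a nonempty clique of $H$, and let $q$ be its last vertex. The vertices of $Q$ lie below distinct children of $x$. For each $p=p(y,t)$ in $Q$, choose a clique $K_p$ of $G$ of size $t$ in $\{u\in V_y:u\le p\}$. By Lemma~\ref{lem:staircase}, the union of the sets $K_p$ is a clique of $G$. It has $\sum_{p\in Q}w(p)$ vertices, all in $V_x$ and none after $q$. Hence $\sum_{p\in Q}w(p)\le h_x(q)=b(q)$.
\end{proof}

Take an allocation $A$ of $H$. For each child $y$, we define an injection $\pi_y$ from the colors of level at most $\omega(G[V_y])$ into the palette, which maps level $t$ into $A(p(y,t))$. This can be done greedily for $t=1,2,\dots$, because $|A(p(y,t))|\ge g(t)$ and the first $t$ levels contain $g(t)$ colors in total. For $v\in V_y$, set $\varphi_x(v)=\pi_y(\varphi_y(v))$.

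Let $v\in V_y$, let $t$ be the level of $\varphi_y(v)$, and write $\hat v=p(y,t)$. Since $t\le h_y(v)$, we have $\hat v\le v$. Moreover $\varphi_x(v)\in A(\hat v)$, so its level is at most $b(\hat v)=h_x(\hat v)\le h_x(v)$.

It remains to see that $\varphi_x$ is proper. Inside each $V_y$, this holds because $\pi_y$ is injective. Let $vv'$ be an edge whose endpoints lie below distinct children. By Lemma~\ref{lem:staircase}, the vertices $\hat v$ and $\hat v'$ are adjacent in $H$. So $A(\hat v)$ and $A(\hat v')$ are disjoint, and $\varphi_x(v)\ne\varphi_x(v')$.
\end{proof}

\section{Allocating colors}\label{sec:alloc}

Section~\ref{sub:warm} gives a simple allocation with rapidly growing levels. Section~\ref{sub:poly} refines it to get levels of polynomial size.

\subsection{A first allocation}\label{sub:warm}

The following lemma is not needed for our theorems, but it explains the method. With Lemma~\ref{lem:reduction}, it shows that chain decompositions preserve ordinary $\chi$-boundedness.

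\begin{lemma}\label{lem:warm}
Let $f$ be a nondecreasing function on the positive integers with positive integer values. Consider the palette with one color of level $1$ and $f(\ell)g(\ell-1)$ colors of level $\ell$ for $\ell\ge2$. If every nonempty induced subgraph $F$ of a budgeted graph $H$ satisfies $\chi(F)\le f(\omega(F))$, then $H$ has an allocation.
\end{lemma}

\begin{proof}
A vertex $p$ with $w(p)=b(p)$ receives all colors of level at most $b(p)$. For $\ell\ge2$, the vertices $p$ with $w(p)<b(p)=\ell$ induce a graph of clique number at most $\ell$, by~\eqref{eq:budget}. Split them into at most $f(\ell)$ stable sets, and give each stable set its own $g(\ell-1)$ colors of level $\ell$.

We only have to check the edges $pq$ with $w(p)=b(p)$. For such an edge, \eqref{eq:budget} forces $b(q)\ge w(p)+w(q)$. Thus $w(q)<b(q)$, and all colors of $q$ have level $b(q)>b(p)$.
\end{proof}

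\subsection{A polynomial allocation}\label{sub:poly}

We make two changes. Vertices whose weight is well below their budget spread their colors over many levels instead of one. Vertices whose weight is close to their budget take almost everything that their neighbors have left.

Fix an integer $c\ge1$ and set $D=4c+12$. From now on, level $\ell$ has $\ell^D$ colors, so that $g(t)\le t^{D+1}$. For $\ell\ge1$ and a real $m\ge0$, define
\[
U(\ell,m)=\sum_{s\le m}\Big(\frac{9\ell}{8s}\Big)^c\cdot 6\min(2s,m)^D,
\]
where $s$ ranges over the powers of two $1,2,4,\dots$. The following estimates are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:technical}
The function $U$ has the following properties.
\begin{enumerate}
\item $U(\ell,3\ell/4)\le\ell^D$ for every $\ell\ge1$.
\item For all integers $t\ge1$ and $0\le d<t/2$,
\[
(3d/2)^{D+1}+\sum_{\ell=1}^{t+d}U(\ell,6d/5)\le d\,t^D.
\]
\end{enumerate}
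\end{lemma}

\begin{lemma}\label{lem:alloc}
With this palette, every $c$-bounded budgeted graph $H$ has an allocation.
\end{lemma}

\begin{proof}
A vertex $p$ is \emph{light} if $w(p)\le 2b(p)/3$, and \emph{heavy} otherwise. We start with the light vertices. A light vertex $p$ is \emph{active} at level $\ell$ if
\[
b(p)-w(p)/6<\ell\le b(p).
\]
It is active at exactly $\lceil w(p)/6\rceil$ levels. Since $p$ is light, each of these levels satisfies $\ell>4w(p)/3$ and $\ell>8b(p)/9$, that is,
\begin{equation}\label{eq:active}
w(p)<3\ell/4\qquad\text{and}\qquad b(p)<9\ell/8.
\end{equation}

\begin{claim*}
For each level $\ell$, we can give $6w(p)^D$ colors of level $\ell$ to every light vertex $p$ active at $\ell$, so that adjacent vertices get disjoint sets. Moreover, for every $m\ge0$, the vertices of weight at most $m$ together receive at most $U(\ell,m)$ colors of this level.
\end{claim*}

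\begin{proof}[Proof of the Claim]
For a power of two $s$, consider the light vertices $p$ active at $\ell$ with $s\le w(p)<2s$. By~\eqref{eq:budget} and~\eqref{eq:active}, they induce a graph of clique number at most $9\ell/(8s)$. We can therefore partition them into at most $(9\ell/(8s))^c$ nonempty stable sets.

For each stable set $S$ obtained in this way, over all $s$, reserve a separate ordered block of $6\max_{p\in S}w(p)^D$ colors of level $\ell$. By~\eqref{eq:active}, the blocks have total size at most $U(\ell,3\ell/4)$. So they fit in level $\ell$, by Lemma~\ref{lem:technical}.

Give each $p\in S$ the first $6w(p)^D$ colors of the block of $S$. Vertices of weight at most $m$ only use blocks with $s\le m$, and they use at most $6\min(2s,m)^D$ colors in each such block. This gives the bound $U(\ell,m)$.
\end{proof}

For a light vertex $p$, let $A(p)$ consist of the colors it receives at all its active levels. They have level at most $b(p)$, and there are at least $w(p)^{D+1}\ge g(w(p))$ of them.

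For a heavy vertex $p$, write $d(p)=b(p)-w(p)$. Let $A(p)$ consist of all the colors whose level $\ell$ satisfies $3d(p)/2<\ell\le b(p)$ and which were not given to a light neighbor of $p$.

\begin{claim*}
Adjacent vertices have disjoint sets.
\end{claim*}

\begin{proof}[Proof of the Claim]
This holds by construction if one of them is light. Let $p,q$ be adjacent heavy vertices with $b(q)\le b(p)$. By~\eqref{eq:budget}, we have $w(q)\le d(p)$. Since $q$ is heavy, $b(q)<3w(q)/2\le 3d(p)/2$. Hence every color of $A(q)$ has a lower level than every color of $A(p)$.
\end{proof}

\begin{claim*}
Every heavy vertex $p$ satisfies $|A(p)|\ge g(w(p))$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Set $t=w(p)$ and $d=d(p)$, so that $b(p)=t+d$ and $d<t/2$. Let $q$ be a light neighbor of $p$ which is active at some level at most $t+d$. Then $b(q)<t+d+w(q)/6$. Applying~\eqref{eq:budget} to the edge $pq$ gives
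\[
t+w(q)\le\max\{b(p),b(q)\}<t+d+w(q)/6,
\]
and so $w(q)<6d/5$. Thus the light neighbors of $p$ use at most $U(\ell,6d/5)$ colors of each level $\ell\le t+d$.

The levels up to $3d/2$ contain at most $(3d/2)^{D+1}$ colors. By Lemma~\ref{lem:technical}, at most $d\,t^D$ colors of level at most $t+d$ are therefore missing from $A(p)$. The $d$ levels $t+1,\dots,t+d$ each have at least $t^D$ colors, so $|A(p)|\ge g(t+d)-d\,t^D\ge g(t)$.
\end{proof}

Hence $A$ is an allocation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Induced subgraphs of the layers are $c$-bounded. By Lemmas~\ref{lem:reduction} and~\ref{lem:alloc}, we get $\chi(G)\le g(\omega(G))\le\omega(G)^{4c+13}$.
\end{proof}

\section{Decompositions of bounded chain-width}\label{sec:width}

Throughout this section, $k\ge2$ and $T$ is a decomposition of $G$ with $c$-bounded layers and chain-width at most $k$, witnessed by partitions $\mathcal P_x$. In Section~\ref{sub:mark}, we cut $T$ into subtrees on which Theorem~\ref{thm:main} applies. In Section~\ref{sub:parity}, we show that contracting these subtrees saves one chain, at the cost of splitting the edge set in two.

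\subsection{Marking the tree}\label{sub:mark}

We mark some nodes of $T$, from the root downwards. The root is marked. Let $y$ be another node, and let $x$ be its closest marked proper ancestor. We mark $y$ if $V_y$ meets at most $k-1$ parts of $\mathcal P_x$. Since $k\ge2$, all leaves are marked.

The marked nodes, with the ancestor relation of $T$, form a new decomposition $T'$ of $G$. We denote its layer at $x$ by $L_x$. For a marked internal node $x$, let $S_x$ be the subtree of $T$ consisting of $x$ and the unmarked nodes whose closest marked ancestor is $x$. The edges of $L_x$ are exactly the edges of $G$ whose endpoints have their lowest common ancestor, taken in $T$, inside $S_x$.

\begin{lemma}\label{lem:layers}
Every layer of $T'$ is $(4c+13+k)$-bounded.
\end{lemma}

\begin{proof}
Let $x$ be a marked internal node and let $P\in\mathcal P_x$. Consider a node $z\ne x$ of $S_x$. As $z$ is unmarked, $V_z$ meets $k$ parts of $\mathcal P_x$. But $\mathcal P_z$ has at most $k$ parts, each contained in a part of $\mathcal P_x$. It follows that $V_z\cap P$ is a single part of $\mathcal P_z$, and hence a chain at $z$.

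Build a decomposition of $L_x[P]$ from $S_x$ by attaching each vertex of $P$, as a leaf, to its lowest ancestor in $S_x$. The set of leaves below a node $z$ of $S_x$ is $V_z\cap P$. The layer at $z$ is $G\langle z\rangle[V_z\cap P]$, which is $c$-bounded.

If $u\in V_z\cap P$ and $v\in P\setminus V_z$, then their lowest common ancestor in $T$ lies in $S_x$. So they are adjacent in $L_x$ if and only if they are adjacent in $G$. Thus $V_z\cap P$ is a chain in the new decomposition for $z\ne x$, and this is trivial at the root and at the leaves. By Theorem~\ref{thm:main}, the graph $L_x[P]$ is $(4c+13)$-bounded.

Using separate colors for the parts of $\mathcal P_x$, every induced subgraph $F$ of $L_x$ satisfies $\chi(F)\le k\,\omega(F)^{4c+13}$. If $\omega(F)\ge2$, this is at most $\omega(F)^{4c+13+k}$. Otherwise $\chi(F)=\omega(F)$.
\end{proof}

\subsection{Saving one chain}\label{sub:parity}

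Let $y$ be a child of $x$ in $T'$. By the marking rule, $V_y$ splits into at most $k-1$ sets with nested neighborhoods outside $V_x$. This gives no control on the neighbors in $V_x\setminus V_y$, so we separate consecutive layers. For $i\in\{0,1\}$, let $G_i$ be the graph on $V(G)$ formed by the edges of the layers $L_x$ such that the depth of $x$ in $T'$ is congruent to $i$ modulo $2$.

\begin{lemma}\label{lem:parity}
Each $G_i$ has a decomposition of chain-width at most $k-1$ whose layers are $(4c+13+k)$-bounded.
\end{lemma}

\begin{proof}
Let $T_i$ consist of the root, the leaves, and the nodes of $T'$ whose depth is congruent to $i$, with the inherited ancestor relation. For an edge of $G_i$, the lowest common ancestor of its endpoints is the same in $T'$ and in $T_i$. So every layer of $G_i$ in $T_i$ is edgeless or equal to some $L_x$, and Lemma~\ref{lem:layers} applies to it.

At the root and at the leaves of $T_i$, use the partition with one part. Let $y$ be any other node of $T_i$, and let $x$ be its parent in $T'$. Let $\mathcal Q_y$ consist of the nonempty sets $P\cap V_y$ with $P\in\mathcal P_x$. Since $y$ is marked, $\mathcal Q_y$ has at most $k-1$ parts.

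We check that these parts are chains at $y$ in $G_i$. For $u\in V_y$ and $v\notin V_y$, the lowest common ancestor of $u$ and $v$ in $T'$ does not depend on $u$. If $v\in V_x$, it is $x$, whose depth is not congruent to $i$. Hence there is a set $W\subseteq V(G)\setminus V_x$ such that
\[
N_{G_i}(u)\setminus V_y=N_G(u)\cap W\qquad\text{for all }u\in V_y.
\]
As $u$ ranges over a part of $\mathcal Q_y$, these sets are nested, because this part lies in a chain at $x$ in $G$.

Finally, let $y'$ be an internal child of $y$ in $T_i$. Its parent $x'$ in $T'$ is a descendant of $x$, so every part of $\mathcal P_{x'}$ lies in a part of $\mathcal P_x$. Thus every part of $\mathcal Q_{y'}$ lies in a part of $\mathcal Q_y$. This containment is trivial when the child is a leaf or the parent is the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We use induction on $k$, for all $c$ simultaneously. The case $k=1$ follows from Theorem~\ref{thm:main}, since $4c+13\le8(c+5)$. Let $k\ge2$. By Lemma~\ref{lem:parity} and the induction hypothesis, both $G_0$ and $G_1$ are $e$-bounded, where
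\[
e=8^{k-1}\big((4c+13+k)+(k-1)+4\big)=8^{k-1}(4c+2k+16).
\]
Every edge of $G$ belongs to $G_0$ or $G_1$, and both are subgraphs of $G$. Therefore
\[
\chi(G)\le\chi(G_0)\,\chi(G_1)\le\omega(G)^{2e}\le\omega(G)^{8^k(c+k+4)}.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:technical}}\label{app}

We have $\min(2s,m)^D\le(2s)^{c+1}m^{D-c-1}$, and the powers of two up to $m$ sum to at most $2m$. Hence
\begin{equation}\label{eq:U}
U(\ell,m)\le 6\Big(\frac{9\ell}{4}\Big)^c m^{D-c-1}\sum_{s\le m}2s\le24\Big(\frac{9\ell}{4}\Big)^c m^{D-c}.
\end{equation}

For the first property, take $m=3\ell/4$ and recall that $D=4c+12$. Then
\[
U(\ell,3\ell/4)\le24\cdot3^c\Big(\frac34\Big)^D\ell^D
=24\Big(\frac34\Big)^{12}\Big(\frac{243}{256}\Big)^c\ell^D\le\ell^D,
\]
since $(4/3)^{12}>3^3>24$.

For the second property, note that $t+d<3t/2$ and $6d/5<3t/5$. By~\eqref{eq:U},
\begin{align*}
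\sum_{\ell=1}^{t+d}U(\ell,6d/5)
&\le\frac{3t}{2}\cdot24\Big(\frac{27t}{8}\Big)^c\cdot\frac{6d}{5}\Big(\frac{3t}{5}\Big)^{D-c-1}\\
&=72\Big(\frac35\Big)^{12}\Big(\frac{729}{1000}\Big)^c d\,t^D\le\frac12\,d\,t^D,
\end{align*}
since $(5/3)^{12}>7^3>144$. Also $3d/2<3t/4$, so
\[
(3d/2)^{D+1}\le\frac32\Big(\frac34\Big)^D d\,t^D\le\frac12\,d\,t^D.
\]
Adding the last two bounds completes the proof. \qed

\end{document}
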